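\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Joule-Thomson Expansion of AdS Black Holes Immersed in Anisotropic Matter: Optimal Bounds and the Lowest Stable Inversion Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the Joule-Thomson expansion of static AdS black holes in $d\ge4$ dimensions, immersed in matter with $p_r=-\rho$ and a general tangential equation of state. Charge together with perfect fluid dark matter (PFDM) is one example. First, assuming that the squared tangential sound speed $c^2$ lies in a given interval, we find the exact range of the ratio of the minimum inversion temperature $T_i^{\min}$ to the critical temperature $T_c$. For $d=4$, the condition $0\le c^2\le1$ allows exactly the interval $(0,1)$, whereas $1/2\le c^2\le1$ forces $2/5<T_i^{\min}/T_c<3/5$. Second, we prove that the low-pressure end of the inversion curve is always metastable. Stable inversion begins at a unique temperature $T_*$ with $T_i^{\min}<T_*<\min(2T_i^{\min},T_c)$, and these constants are optimal. Finally, we obtain $T_*$ in closed parametric form for the RN-AdS black hole in PFDM. For every dark matter parameter $\lambda\ge0$ it exceeds $T_c/2$, although $T_i^{\min}$ does not.
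\end{abstract}
\maketitle

\section{Introduction}
Black holes have an entropy and a temperature \cite{Bekenstein,Hawking}, and in AdS space they undergo phase transitions \cite{HP}. When the cosmological constant is treated as a pressure, the mass becomes an enthalpy \cite{Kastor} and the charged black hole behaves like a van der Waals fluid \cite{Chamblin,KM}.

The isenthalpic, or Joule-Thomson, expansion of this system was introduced by \"Okc\"u and Ayd\i{}ner \cite{Okcu}. They showed that the inversion curve, which separates cooling from heating, starts at $T_i^{\min}=T_c/2$. This ratio has since been computed for many solutions. It decreases with the dimension \cite{Mo}, stays near $1/2$ for Kerr-Newman-AdS black holes \cite{Zhao}, and is shifted by nonlinear electrodynamics \cite{Pu,Bi,Feng}. A recent noncommutative model gives $0.493$ \cite{Rajagopal}.

Dark matter around a black hole is often described by the PFDM solution \cite{Kiselev,LiYang,Xu}. Cao, Feng, Hong and Tao \cite{Cao} studied its Joule-Thomson expansion and found that $T_i^{\min}/T_c$ runs from $25/54$ to $1/2$ as $Q/\lambda$ grows. A value near $0.247$ has been reported when a Hayward core and a string cloud are added \cite{AlBadawi}. Each of these works treats a model with a few parameters and defines $T_i^{\min}$ at zero pressure. This leaves two questions. Which values of the ratio are possible when the equation of state is unknown? And is the black hole at $T_i^{\min}$ the thermodynamically preferred state?

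We answer both for an infinite-dimensional class of matter. The use of extremal equations of state is borrowed from neutron star physics. It goes back to Rhoades and Ruffini \cite{RR}, and Komoltsev and Kurkela \cite{KK} combined a sound speed bound with an integral constraint, as we do. Causality has been used to constrain other properties of charged black holes in Refs.~\cite{Abe,RT}. To our knowledge, the bounds below and the temperature $T_*$ have not been obtained before.

Section~\ref{BH} sets up the thermodynamics. Section~\ref{JT} derives the exact range of $T_i^{\min}/T_c$, then locates the stable part of the inversion curve, and finally solves the PFDM model. Section~\ref{End} contains our conclusions.

\section{AdS black hole immersed in anisotropic matter}\label{BH}
Let $k=d-2\ge2$ and $P=-\Lambda/8\pi$. The total stress tensor, including the electromagnetic field, is $T^\mu_\nu={\rm diag}(-\rho,-\rho,p_\perp,\dots,p_\perp)$. The profile $\rho(r)$ is independent of $M$ and $P$ and vanishes at infinity. Conservation gives $r\rho'=-k(\rho+p_\perp)$, and Einstein's equations are solved by
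\begin{align}
ds^2&=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_k^2,\nonumber\\
f&=1+\frac{16\pi Pr^2}{k(k+1)}-\frac{16\pi}{k\,r^{k-1}}\left(\frac M\omega+\int_{r_0}^r\rho(s)s^k ds\right).\label{metric}
\end{align}
Here $\omega$ is the area of the unit $k$-sphere, and the choice of $r_0$ only shifts $M$ by a constant. With $S=\omega r_+^k/4$ and $V=\omega r_+^{k+1}/(k+1)$, the first law $dM=TdS+VdP$ holds for
\begin{equation}
T=\frac{k-1}{4\pi r_+}+\frac{4r_+}{k}\left[P-\rho(r_+)\right].
\end{equation}

We introduce
\begin{equation}
x=\frac1{r_+},\quad \tau=\frac{4\pi T}{k-1},\quad p=\frac{16\pi P}{k(k-1)},\quad u(x)=\frac{8\pi r^2(\rho+p_\perp)}{k-1}\bigg|_{r=1/x}.
\end{equation}
The equation of state of the black hole becomes
\begin{equation}\label{eos}
p=\tau x-\varphi(x),\qquad \varphi=x^2-\frac{16\pi\rho}{k(k-1)}=\int_0^x\sigma\,dx',\qquad \sigma=2x(1-u).
\end{equation}

We assume $\rho+p_\perp>0$ and $a\le c^2\le b$, where $c^2=dp_\perp/d\rho$ and $0\le a<b$. By the conservation law this is equivalent to $u>0$ and
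\begin{equation}\label{slope}
\alpha\le\nu\equiv\frac{d\ln u}{d\ln x}\le\beta,\qquad \alpha=k(1+a)-2\ge0,\quad \beta=k(1+b)-2 .
\end{equation}
A positive, locally Lipschitz function obeying (\ref{slope}) almost everywhere will be called \emph{admissible}. Every admissible $u$ defines, through (\ref{eos}), a monotone density and hence an equation of state $p_\perp(\rho)$. The word \emph{causal} will refer to the window $a=0$, $b=1$.

Positive sums of admissible functions are admissible, so components may be mixed freely. The Maxwell field has $c^2=1$, a string cloud has $c^2=0$, and the four-dimensional Born-Infeld field has $0<c^2<1$. The PFDM black hole of Ref.~\cite{Cao} has $d=4$ and
\begin{equation}\label{pfdm}
f=1-\frac{2M}r+\frac{Q^2}{r^2}+\frac{8\pi P}3r^2+\frac\lambda r\ln\frac r{|\lambda|},\qquad \varphi=x^2+\lambda x^3-Q^2x^4 .
\end{equation}
Comparison with (\ref{metric}) shows that its dark component has $c^2=1/2$ and density $-\lambda/8\pi r^3$. This sign is opposite to the one stated in Ref.~\cite{Cao}; see also Ref.~\cite{Barbosa}. The model is therefore admissible for $\lambda\le0$, with $a=1/2$ and $b=1$. Our solution of this model will cover both signs of $\lambda$, with $Q\ne0$.

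We now turn to the critical behaviour. Since $(\partial p/\partial x)_\tau=\tau-\sigma$, the function $\sigma$ is the spinodal temperature, and an isotherm is monotone exactly when $\tau\ge\tau_c$, where
\begin{equation}
\tau_c=\max_x\sigma(x).
\end{equation}
At a smooth maximum this is the usual condition $\partial_xp=\partial_x^2p=0$. If there are several critical points, $T_c$ denotes the highest.

We suppose that $u$ takes values on both sides of $1$. This is automatic for $\alpha>0$. If it fails, either the critical point or the inversion curve is absent at $T>0$. Then
\begin{equation}\label{shape}
\sigma(0)=\sigma(x_0)=0,\quad \sigma\ge0\ \text{on }[0,x_0],\quad \sigma\ \text{decreases strictly to $-\infty$ on }[x_0,\infty)
\end{equation}
for some $x_0$ with $\varphi(x_0)>0$. The PFDM function $\sigma=x(2+3\lambda x-4Q^2x^2)$ satisfies (\ref{shape}) for every $\lambda$. For a state with $P\ge0$ and $T>0$, property (\ref{shape}) makes $\partial M/\partial r_+\propto p+\varphi$ positive at all larger radii, so $r_+$ is the outermost horizon.

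To compare phases we regard $M-TS$ as a function of $x$ at fixed $P$ and $T$. Up to a positive constant factor it is a function $g$ with
\begin{equation}\label{g}
g'(x)=-\left[p+\varphi(x)-\tau x\right]x^{-k-2}.
\end{equation}
Its stationary points are the black holes with the given $P$ and $T$, and its values there are their Gibbs free energies. For $p>0$ it decreases near $x=0$ and increases at large $x$, so it has a global minimum. As usual \cite{KM}, a black hole is \emph{stable} if it is a global minimum of $g$, and \emph{metastable} if it is only a local one.

\section{Joule-Thomson Expansion}\label{JT}
On an isenthalpic curve $TdS+VdP=0$, which reads $dp=(k+1)\tau\,dx$. Combining this with (\ref{eos}) gives the Joule-Thomson coefficient
\begin{equation}
\mu=\left(\frac{\partial T}{\partial P}\right)_M=\frac{4r_+}{k(k+1)}\,\frac{k\tau+\sigma}{\tau}.
\end{equation}
For (\ref{pfdm}) this agrees with Ref.~\cite{Cao}. The inversion curve $\mu=0$ is
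\begin{equation}\label{inv}
\tau_i=-\frac\sigma k,\qquad p_i=x\tau_i-\varphi,\qquad dp_i=x\,d\tau_i+(k+1)\tau_i\,dx .
\end{equation}
By (\ref{shape}), $\tau_i>0$ only for $x>x_0$. There $\tau_i$ and $p_i$ increase strictly and without bound, starting from $p_i(x_0)<0$. The curve thus has a single branch, which meets $p=0$ at one point $x_i=1/r_i$. At that point
\begin{equation}\label{mean}
\tau_i^{\min}=\frac1{x_i}\int_0^{x_i}\sigma\,dx<\tau_c .
\end{equation}
So $T_i^{\min}/T_c$ is the mean of the spinodal temperature divided by its maximum.

\medskip\noindent\emph{The range of $T_i^{\min}/T_c$.}
Choose the unit of length so that $r_i=1$, and put
\begin{equation}
\epsilon=\frac{4\pi r_iT_i^{\min}}{k-1}>0,\qquad u_1=1+\frac{k\epsilon}2 .
\end{equation}
Equations (\ref{inv}) and (\ref{mean}) are equivalent to
\begin{equation}\label{constraints}
u(1)=u_1,\qquad \int_0^12xu\,dx=1-\epsilon .
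\end{equation}
Let $\mathcal U_\epsilon$ be the convex set of admissible functions obeying (\ref{constraints}). On $(0,1]$ we have $u_1x^\beta\le u\le u_1x^\alpha$. Hence $\mathcal U_\epsilon$ is nonempty exactly when
\begin{equation}\label{range}
\frac{\alpha}{\alpha+k+2}\le\epsilon\le\frac{\beta}{\beta+k+2}.
\end{equation}
Define $\Delta\in[0,1]$ by
\begin{equation}
E(\Delta)=\frac{1-\epsilon}{2u_1},\qquad E(D)\equiv\frac{1-D}{\alpha+2}+\frac D{\beta+2}.
\end{equation}
It remains to find the extreme values of $\tau_c$ on $\mathcal U_\epsilon$. Since $\sigma<0$ for $x\ge1$, only $x<1$ matters.

We begin with the largest value. Let $\sigma$ attain its maximum at $z$. Write $u(z)=u_1z^\alpha\theta^{\beta-\alpha}$ with $z\le\theta\le1$, and set $y=z/\theta$. Integrating (\ref{slope}) from the points $z$ and $1$ gives $u\le w$ on $(0,1]$, where
\begin{equation}\label{w}
\frac{w(x)}{u_1}=\begin{cases}\theta^{\beta-\alpha}x^\alpha,&x\le z,\\ y^{\alpha-\beta}x^\beta,&z\le x\le y,\\ x^\alpha,&x\ge y,\end{cases}
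\qquad \int_0^1\frac{xw}{u_1}\,dx=E\!\left(y^{\alpha+2}(1-\theta^{\beta+2})\right).
\end{equation}
As $E$ is decreasing, $\tau_c=\sigma(z)$ is at most
\begin{equation}\label{Kplus}
K_+=\max\left\{2y\theta\,(1-u_1y^\alpha\theta^\beta):\ 0\le y,\theta\le1,\ \ y^{\alpha+2}(1-\theta^{\beta+2})\le\Delta\right\}.
\end{equation}
Conversely, take a maximizing pair $(y,\theta)$. The integral in (\ref{constraints}) is at least $1-\epsilon$ for $w$ and at most $1-\epsilon$ for $u_1x^\beta$. Some convex combination $u$ of these two functions therefore lies in $\mathcal U_\epsilon$. It has $u(z)\le w(z)$, so it attains $K_+$.

For the smallest value, note that $\tau_c\le K$ means $u\ge1-K/2x$ for all $x$. Where the right side is positive, its logarithmic slope is decreasing, and it equals $s$ at $\xi_s=K(1+s)/2s$. For admissible $u$ the condition is therefore equivalent to $u\ge\ell_K$, where
\begin{equation}\label{ell}
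\ell_K(x)=\begin{cases}(x/\xi_\beta)^\beta/(1+\beta),&x\le\xi_\beta,\\ 1-K/2x,&\xi_\beta\le x\le\xi_\alpha,\\ (x/\xi_\alpha)^\alpha/(1+\alpha),&x\ge\xi_\alpha.\end{cases}
\end{equation}
The last line is absent if $\alpha=0$. The function $\ell_K$ is admissible and decreases strictly with $K$. Since also $u\ge u_1x^\beta$ on $(0,1]$, the value $\tau_c$ is at least
\begin{equation}\label{Kminus}
K_-=\min\left\{K>0:\ \ell_K(1)\le u_1,\ \ \int_0^12x\max(\ell_K,u_1x^\beta)\,dx\le1-\epsilon\right\}.
\end{equation}
Conversely, let $K$ satisfy both conditions. Some convex combination of $\max(\ell_K,u_1x^\beta)$ and $u_1x^\alpha$ lies in $\mathcal U_\epsilon$. It is at least $\ell_K$ on $(0,1]$, so $\epsilon<\tau_c\le K$. Thus the minimum in (\ref{Kminus}) exists and is attained by a member of $\mathcal U_\epsilon$. Finally, $\tau_c$ is continuous along segments in $\mathcal U_\epsilon$, so all intermediate values occur.

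\medskip\noindent\textbf{Result 1.} \emph{Fix $d\ge4$, a window $a\le c^2\le b$, and $\epsilon>0$ in the range (\ref{range}). Over all equations of state, the values of the ratio fill exactly the interval}
\begin{equation}\label{R1}
\frac{\epsilon}{K_+}\le\frac{T_i^{\min}}{T_c}\le\frac{\epsilon}{K_-}.
\end{equation}

The extremal profiles may have jumps in $c^2$. Smoothing $\ln u$ as a function of $\ln x$ preserves (\ref{slope}), so smooth matter comes arbitrarily close to them. We now evaluate (\ref{R1}) in three cases.

(i) \emph{Causal matter in $d=4$.} Here $\alpha=0$, $\beta=2$, $0<\epsilon\le1/3$ and $\Delta=4\epsilon/(1+\epsilon)$. Let $\ell_K$ meet $u_1x^2$ at $x=s\ge3K/4$, with common value $q$. Then $s^2=q/u_1$ and $K=2s(1-q)$. The integral in (\ref{Kminus}) equals
\[
\frac{9K^2}{32}+s^2-Ks+\frac{u_1}2(1-s^4)=\frac{u_1}2+\frac{q(3q-1)^2}{8u_1}.
\]
Equating it to $1-\epsilon$ gives the optimal upper bound
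\begin{equation}
\frac{T_i^{\min}}{T_c}\le\frac{\epsilon\sqrt{1+\epsilon}}{2\sqrt q\,(1-q)},\qquad q(3q-1)^2=4(1+\epsilon)(1-3\epsilon),\quad \frac13\le q<1 .
\end{equation}
At $\epsilon=1/3$ this is the RN-AdS value $1/2$. As $\epsilon\to0$ we have $1-q\sim\epsilon/2$, and the bound tends to $1$. On the other hand, $\theta=1/2$ and $y=\sqrt\Delta$ give $K_+\ge\frac23\sqrt\Delta$, so $\epsilon/K_+\to0$. Together with (\ref{mean}), this shows that \emph{the set of possible ratios is exactly $(0,1)$.}

(ii) \emph{Matter in $d=4$ with $1/2\le c^2\le1$.} This is all matter with a stiffness between that of PFDM and that of the Maxwell field. Now $\alpha=1$, $\beta=2$ and $\epsilon=(2+\Delta)/(10-\Delta)\in[1/5,1/3]$.

Suppose that $\tau_c\le K=5\epsilon/3$. For $y\ge K$ one has $\int_0^y2x\ell_K\,dx=y^3/3K-5K^2/96$. Using $u\ge\ell_K$ below $x=4/5$ and $u\ge u_1x^2$ above it, the constraint (\ref{constraints}) gives
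\[
0.7048\ge\frac{0.1024}\epsilon+1.2952\,\epsilon-\frac{5K^2}{96}>0.728-0.017 ,
\]
where the last step uses the arithmetic-geometric mean inequality and $K\le5/9$. This is false, so $\tau_c>5\epsilon/3$.

Next, with $z=y\theta$, the inequality $K_+<5\epsilon/2$ amounts to
\[
F\equiv10-40z+(5+4z)\Delta+48z^2\theta>0\quad\text{whenever}\quad \Delta\ge z^3(\theta^{-3}-\theta),\ \ 0<z\le\theta\le1 .
\]
This is clear for $z\le1/4$. For $z\ge3/4$ it follows from $F\ge10-40z+48z^3>0$. In between, the arithmetic-geometric mean inequality eliminates $\theta$:
\[
F\ge10-40z+4z^{9/4}N^{1/4},\qquad N=(5+4z)\left[16-\tfrac13z(5+4z)\right]^3 .
\]
The function $N$ is log-concave there, so $N\ge\min\{N(\frac14),N(\frac34)\}=21952>16(20/9)^9$. Convexity gives $40z-10\le8(20z/9)^{9/4}$, the left side being the tangent at $z=9/20$. Hence $F>0$, and we conclude that
\begin{equation}\label{window}
\frac25<\frac{T_i^{\min}}{T_c}<\frac35 .
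\end{equation}
Both constants are within $0.01$ of the optimal ones. The choice $\Delta=1/4$, $y=\theta=2/3$ in (\ref{Kplus}) gives a ratio below $0.41$. The choice $\epsilon=0.29$, $K=1/2$ satisfies the conditions in (\ref{Kminus}), since the integral is $u_1/2+1/(6u_1^3)-5/384<0.71$. It gives a ratio of at least $0.58$.

(iii) \emph{Causal matter in $d\ge5$.} Now $(k-2)/2k\le\epsilon\le(2k-2)/3k$. From $\sigma\le\min(2x,\tau_c)$ we get $\tau_c\le2$ and $\epsilon\le\tau_c-\tau_c^2/4$. The ratio thus lies between $\epsilon/2$ and $1-\epsilon/4$, so causality alone keeps it away from $0$ and $1$. As $d\to\infty$, the bound $u\le u_1x^{k-2}$ gives $\tau_c\to2$ uniformly, and the range tends to $[1/4,1/3]$. As a check, at the largest $\epsilon$ in $d=5$ the interval (\ref{R1}) shrinks to $\frac5{18}(25/3)^{1/4}\approx0.472$, the RN-AdS value of Ref.~\cite{Mo}.

\medskip\noindent\emph{The stable part of the inversion curve.}
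For the moment we assume only (\ref{shape}), and we keep $r_i=1$. For $\tau\ge\epsilon$, let $X(\tau)\ge1$ be the inversion point at temperature $\tau$. Its pressure obeys $p+\varphi(x)-\tau x=\int_x^X(\tau-\sigma)\,dx'$. Inserting this in (\ref{g}) and exchanging the integrals gives
\begin{equation}\label{W}
g(z)-g(X)=\frac{W(z,\tau)}{(k+1)z^{k+1}},\qquad W(z,\tau)=\int_z^{X(\tau)}(\tau-\sigma)\,\chi\,dx,\qquad \chi=1-\Big(\frac zx\Big)^{k+1}.
\end{equation}
Because $\sigma<0$ on $[1,\infty)$, the point $X$ is a local minimum of $g$, and $W>0$ for all other $z\ge1$. Also, $W$ extends continuously to $z=0$, with $W(0,\tau)=p$. The inversion state is therefore stable exactly when
\[
m(\tau)\equiv\min_{0\le z\le1}W(z,\tau)\ge0 .
\]

The function $m$ is continuous. It is strictly increasing, since raising $\tau$ increases the integrand and adds an interval on which the integrand is positive. At $\tau=\epsilon$ we have $p=0$, and $\varphi=o(x)$ in (\ref{g}) gives $g\to-\infty$ as $x\to0$. Thus $m(\epsilon)<0$. At $\tau=\tau_c$ the integrand is nonnegative and $X>1$, so $m(\tau_c)>0$.

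It follows that $m$ has a unique zero $\tau_*\in(\epsilon,\tau_c)$. Since $W(0,\tau_*)$ and $W(1,\tau_*)$ are positive, the minimum is attained at some $z\in(0,1)$. This point is a second global minimum of $g$, that is, a larger black hole coexisting with the inversion state.

For admissible matter there is a further bound. The quotient $\varphi/x^2$ is a weighted mean of $1-u$ over $(0,x)$, so it is nonincreasing, and $\varphi\ge\epsilon x^2$ on $(0,1]$. At $\tau=2\epsilon$ we have $p=\int_0^X(\tau-\sigma)\,dx>\tau-\epsilon=\epsilon$. Therefore
\[
p+\varphi-\tau x>\epsilon(1-x)^2\ge0\qquad(0<x\le1).
\]
By (\ref{g}) this gives $m(2\epsilon)>0$, so $\tau_*<2\epsilon$.

To find the exact range of $\tau_*$ on $\mathcal U_\epsilon$, consider
\begin{equation}\label{LH}
\begin{aligned}
u_L&=u_1\min(x^\alpha,\,y^{\alpha-\beta}x^\beta),&\qquad y^{\alpha+2}&=\Delta,\\
u_H&=u_1\max(\theta^{\beta-\alpha}x^\alpha,\,x^\beta),& \theta^{\beta+2}&=1-\Delta,
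\end{aligned}
\end{equation}
with $u_L=u_1x^\alpha$ if $\Delta=0$. Both lie in $\mathcal U_\epsilon$, by the integral in (\ref{w}).

Let $u\in\mathcal U_\epsilon$. The quotient $u/u_H$ is nondecreasing on $(0,\theta]$ and is at least $1$ on $[\theta,1]$. So $u-u_H$ is first nonpositive and then nonnegative, and its integral against $x$ over $(0,1)$ vanishes. This gives $\varphi\ge\varphi_H$ on $(0,1]$. The same argument with the signs reversed gives $\varphi\le\varphi_L$.

Now split (\ref{W}) at $x=1$. We integrate the first part by parts and use $s=\tau_i(x)$ as the variable in the second:
\begin{align}
W&=\int_z^1\left(\tau\chi+\varphi\chi'\right)dx-\epsilon\chi(1)+\int_\epsilon^\tau(\tau+ks)\,\chi(X(s))\,X'(s)\,ds,\label{split}\\
\frac1{X'(s)}&=\frac{(1+\nu)s}{X(s)}+\frac{2\nu}k .\label{Xprime}
\end{align}
On $[1,\infty)$ we have $u_L\le u\le u_H$, so $X_H\le X\le X_L$. Equation (\ref{Xprime}) then gives $X_H'\le X'\le X_L'$. Since $\chi$ is nonnegative and increasing, (\ref{split}) yields $W_H\le W\le W_L$. Hence
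\begin{equation}\label{compare}
\tau_*[u_L]\le\tau_*[u]\le\tau_*[u_H].
\end{equation}
The unique zero of $m$ varies continuously along the segment from $u_L$ to $u_H$, so every intermediate value occurs.

We evaluate both ends of (\ref{compare}) for causal matter in $d=4$ as $\epsilon\to0$. Put $\tau=\gamma\epsilon$ with $1<\gamma<2$ fixed.

For $u_L$ we have $y\to0$, and $\varphi=\epsilon(2-x^2)$ for $x\ge y$. Thus $X=\gamma$ and $p=2\epsilon(\gamma^2-1)$. The quantity $p+\varphi-\tau x$ is nonnegative on $[y,X]$. On $(0,y]$ it is at least $p-\gamma\epsilon y$, which is positive for small $\epsilon$. The inversion state is then stable, so $\tau_*/\epsilon\to1$.

For $u_H$ we have $\theta\to1$, and $u=\sqrt{(1+\epsilon)(1-3\epsilon)}=1-\epsilon+O(\epsilon^2)$ on $(0,\theta]$. In particular $\tau_c/\epsilon\to2$. Moreover $X\to1$ by (\ref{Xprime}), and $\sigma=O(\epsilon)$ on $[\theta,X]$. Thus $W/\epsilon\to\int_z^1(\gamma-2x)\chi\,dx$, which is negative for $z=\gamma/2$. So $\tau_*/\epsilon\to2$.

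\medskip\noindent\textbf{Result 2.} \emph{For admissible matter in any $d\ge4$, and for PFDM with any $\lambda$, the inversion states are metastable for $T_i^{\min}<T<T_*$ and stable for $T\ge T_*$. They coexist with another stable phase only at $T_*$, and $T_i^{\min}<T_*<T_c$. For admissible matter the exact range of $T_*$ is (\ref{compare}), and}
\begin{equation}\label{R2}
T_i^{\min}<T_*<\min\left(2T_i^{\min},\,T_c\right).
\end{equation}
\emph{For causal matter in $d=4$, the values of $T_*/T_i^{\min}$ fill $(1,2)$ and the supremum of $T_*/T_c$ is $1$.}

\medskip
The family $u_H$ shows that the usual ratio can be misleading. It has $T_i^{\min}/T_c\to1/2$, the RN-AdS value, yet almost all of its inversion curve below $T_c$ is metastable.

\medskip\noindent\emph{The RN-AdS black hole in PFDM.}
The equal area law is exactly solvable for RN-AdS \cite{SS}. For the model (\ref{pfdm}) we can solve it together with the inversion condition. Let $r_*$ be the radius of the inversion state at $T_*$, and let $r_*/z$ be the radius of the coexisting black hole. In units $r_*=1$ the isotherm factorizes as
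\[
\tau_*x-\varphi(x)-p_*=(x-1)(x-z)(Ax^2+Bx-C).
\]
Comparing coefficients gives
\begin{equation}\label{coef}
\begin{gathered}
Q^2=A,\quad \lambda=(1+z)A-B,\quad \tau_*=(1+z)C+zB,\quad p_*=zC,\\
C+(1+z)B-zA=1 .
\end{gathered}
\end{equation}
Coexistence means $g(z)=g(1)$. Inversion means that the isotherm has slope $3\tau_*$ at $x=1$. Both conditions are linear:
\begin{equation}\label{lin}
AI_2+BI_3-CI_4=0,\qquad (1-z)A+(1-4z)B-(4+2z)C=0 .
\end{equation}
Here $I_j=\frac{6z^2}{1-z}\int_z^1(1-x)(x-z)x^{-j}dx$, that is,
\[
I_2=(1+z)L-12z^2,\quad I_3=3z(1+z)-L,\quad I_4=(1-z)^2,\qquad L=\frac{6z^2}{1-z}\ln\frac1z .
\]
The solution of (\ref{lin}) is
\[
(A,B,C)\propto\big((4+2z)I_3-(1-4z)I_4,\ (1-z)I_4-(4+2z)I_2,\ (1-z)I_3-(1-4z)I_2\big).
\]
The last entry is positive because $I_3>I_2>0$, so the two equations are independent. Normalizing by (\ref{coef}) and restoring $r_*$, we obtain
\begin{equation}\label{exact}
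\begin{aligned}
Q^2/r_*^2&=\left[10z^3+9z^2+18z-1-(4+2z)L\right]/\mathcal D,\\
\lambda/r_*&=2(1-z)^2(5z^2+8z-1)/\mathcal D,\\
4\pi r_*T_*&=2(1-z)\left[2z(1+4z+7z^2)-(1+z)^2L\right]/\mathcal D,\\
8\pi r_*^2P_*&=z\left[3z+12z^2-51z^3-(2-4z-4z^2)L\right]/\mathcal D,\\
\mathcal D&=1+2z+42z^2+14z^3+13z^4-2(3+z+z^2+z^3)L .
\end{aligned}
\end{equation}
Conversely, let $z\in(0,1)$ give $\mathcal D>0$ and $Q^2>0$. Then $A,C>0$, so the quadratic factor has exactly one positive root. By the first equation in (\ref{lin}) this root lies in $(z,1)$. Thus $z$ and $1$ are the only minima of $g$, they have equal depth, and (\ref{exact}) is the point $T_*$ of Result 2.

For $\lambda=0$ we find $z=(\sqrt{21}-4)/5$, $B=(1+z)A$ and $C=3zA$. Then $r_*^2/Q^2=1+4z+z^2$, and $T_c=\sqrt6/(18\pi|Q|)$ gives
\begin{equation}\label{RN}
\frac{T_*}{T_c}\bigg|_{\text{RN-AdS}}=\frac{5\,(17-3\sqrt{21})}{2\,(2\sqrt{21}-3)^{3/2}}\approx0.531 .
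\end{equation}
Table~\ref{tab} lists further values of the closed formulas. At the listed points with $\lambda\ge0$, the stable ratio changes much less than the zero-pressure ratio.

\begin{table}[h]
\begin{tabular}{c|cccc}
$z$&$0.1$&$(\sqrt{21}-4)/5$&$0.16$&$0.2$\\\hline
$\lambda/|Q|$&$-0.58$&$0$&$1.21$&$3.87$\\
$T_i^{\min}/T_c$&$0.498$&$0.500$&$0.490$&$0.471$\\
$T_*/T_c$&$0.523$&$0.531$&$0.538$&$0.537$
\end{tabular}
\caption{The two ratios for the RN-AdS black hole in PFDM.}\label{tab}
\end{table}

Lastly, we show that $1/2$ separates the two ratios for all $\lambda\ge0$. Rescale $x$, $\tau$ and $p$ so that (\ref{eos}) keeps the form $p=\tau x-\varphi$ and the critical point is at $x=\tau=1$. Then
\[
\sigma=\tfrac12(1-\eta)(3x-x^3)+\eta(3x^2-2x^3),\qquad 0\le\eta<1 .
\]
The inversion point at $\tau=1/2$ obeys $\sigma(X)=-1$. Since $\sigma(5/3)>-1\ge\sigma(2)$, we have $5/3<X\le2$. Solving for $\eta$ and substituting in $p=X/2-\varphi(X)$ gives
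\[
\eta=\frac{(2-X)(X+1)^2}{3X(X-1)^2},\qquad p=\frac\eta4\,\frac{X^2}{(X+1)^2}\,(2-X)(X^2-2X+3).
\]
The last three factors are at most $4/9$, $1/3$ and $3$, so $0\le p\le\eta/9$. The inequality $p\ge0$ gives $T_i^{\min}\le T_c/2$, in agreement with Ref.~\cite{Cao}. At this pressure and temperature,
\[
g(x)=\frac p{3x^3}-\frac1{4x^2}+(1-\eta)\left(\frac3{4x}+\frac x8\right)+\eta\left(\frac x2-\ln x\right).
\]
Both $3/(4x)+x/8$ and $x/2-\ln x$ exceed $1/4$ everywhere, so $g(X)>0$. However,
\[
g(\tfrac14)\le-\tfrac{31}{32}(1-\eta)+\eta\left(\tfrac{64}{27}+\tfrac18+\ln4-4\right)<0 .
\]
The inversion state at $T_c/2$ is therefore not stable.

\medskip\noindent\textbf{Result 3.} \emph{For the RN-AdS black hole in PFDM, with either sign of $\lambda$, the lowest stable inversion point is given by (\ref{exact}). For every $\lambda\ge0$,}
\begin{equation}
\frac{T_i^{\min}}{T_c}\le\frac12<\frac{T_*}{T_c}.
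\end{equation}

\section{Conclusion}\label{End}
We have treated the Joule-Thomson expansion of static AdS black holes without fixing the tangential equation of state of the surrounding matter. The ratio $T_i^{\min}/T_c$ is the mean of the spinodal temperature divided by its maximum, and Eq.~(\ref{R1}) gives its exact range for any dimension and any sound speed window. In four dimensions causality alone permits every value in $(0,1)$. If the matter is also at least as stiff as PFDM, the ratio lies between $2/5$ and $3/5$.

We have also shown that the inversion curve becomes stable only at a higher temperature $T_*$, where it meets the coexistence curve. This temperature obeys the optimal bounds (\ref{R2}). It equals about $0.531\,T_c$ for RN-AdS and is given by (\ref{exact}) in the presence of PFDM. In particular, all the ratios between $25/54$ and $1/2$ found in Ref.~\cite{Cao} belong to the end point of a metastable branch.

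Our derivation requires Einstein gravity, spherical symmetry, $p_r=-\rho$, and a density independent of $M$ and $P$. It does not cover rotating black holes, or regular black holes whose core density depends on the mass, such as those of Refs.~\cite{Pu,AlBadawi}.

\end{document}
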